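\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Def}{Definition}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tan}{Tan}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\xo}{x_{\rm opt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Optimal Number of Linear Measurements for Approximating Points Near a Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how many linear measurements of a point $x\in\R^D$ are needed to approximate it, with high probability, to within $C$ times its distance from a given compact $d$-dimensional submanifold. Let $e^H$ bound the ratio of the manifold's volume to that of a $d$-sphere with the same reach. In the worst case the answer has order $d+(d+H)/\log C$ for all $d\ge1$, $H\ge0$ and $C>1$. As $H/d\to\infty$ it equals $d+\lceil(1+o(1))H/\log C\rceil$, uniformly in $C$. Gaussian matrices attain these bounds, with no additive error. We also give a simple algorithm, consisting of two nearest neighbor searches, which attains the optimal order for $C=1+\epsilon$ and has a uniform guarantee on all of $\R^D$.
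\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the trade-off between compression and accuracy in manifold-based compressed sensing. Standard compressed sensing models a signal as being close to a sparse vector. Here the model is instead a known compact $d$-dimensional submanifold $\cM\subset\R^D$, with volume $V$ and reach $\tau$. Given $x\in\R^D$, let $\xo$ be a point of $\cM$ nearest to $x$. We seek a random $m\times D$ matrix $M$, with $m$ small, and a decoder $\cA$ such that, for each $x$,
\begin{equation}\label{goal}
\|x-\cA(Mx)\|\le C\,\|x-\xo\|
\end{equation}
holds with high probability. The natural measure of the size of $\cM$ is the scale invariant quantity
$$H=\log\frac{V}{\tau^d\vol(\Sp^d)}=\log\frac{V}{\tau^d}+\frac d2\log d+O(d).$$

Baraniuk and Wakin \cite{BW} showed that random projections embed $\cM$ almost isometrically, and Wakin \cite{W} deduced recovery bounds in which $m$ grows logarithmically with $D$. Iwen and Maggioni \cite{IM} removed this dependence and supplied an efficient decoder. They proved \eqref{goal} with a large absolute constant $C$ and an additive error $\delta$, using $m=O(d\log(d/(\delta\tau))+\log V)$ measurements. They also proved a uniform mixed-norm guarantee for points in a tube around $\cM$.

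Eftekhari and Wakin \cite{EW} later showed that $O(\epsilon^{-2}(H+d\log(1/\epsilon)))$ Gaussian measurements give \eqref{goal} with $C=1+O(\epsilon)$ and additive error $O(\epsilon\tau)$. Iwen, Schmidt and Tavakoli \cite{IST} obtained embeddings of distortion $\epsilon$ with $O(\epsilon^{-2}(H+d))$ rows. By a standard argument (see \cite{BDPPG}), their theorem gives \eqref{goal} with a constant $C$ and $m=O(H+d)$. At the other extreme, $d+1$ random measurements almost surely determine a given point of $\cM$; Bara\'nski, Gutman and \'Spiewak \cite{BGS} study the pointwise H\"older regularity of the resulting inverse. To our knowledge, the optimal dependence of $m$ on $C$ has not been determined, even in order of magnitude.

More is known for other models. For $k$-sparse vectors and $C=1+\epsilon$ the optimal order is $\epsilon^{-1}k\log(D/k)$, by results of Gilbert, Li, Porat and Strauss \cite{GLPS} and of Price and Woodruff \cite{PW}. The latter authors also showed that requiring a sparse output forces a factor $\epsilon^{-2}$. For signals drawn from a known prior, Jalal, Karmalkar, Dimakis and Price \cite{JKDP} showed that posterior sampling is nearly optimal. These results do not identify a leading constant.

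\subsection{Methods and Results}

We prove that the best factor $C$ attainable with $m>d$ measurements, in the worst case over manifolds and ambient dimensions, obeys
$$(m-d)\log C=(1+o(1))\,H\qquad\text{as } H/d\to\infty .$$
This holds uniformly in $m$, from $m=d+1$, where $C$ is exponentially large, to $m\to\infty$, where $C\to1$. With no assumption on $H/d$, we determine the optimal $m$ up to an absolute constant. In particular, $C=1+\epsilon$ costs $\Theta((H+d)/\epsilon)$ measurements. The decoder has to leave the manifold to achieve this: when $H/d$ is large, decoders with values in $\cM$, such as those of \cite{W,EW}, need $\Omega(H/\epsilon^2)$ measurements.

The order $1/\epsilon$ comes from a two-step decoder adapted from statistical aggregation, namely from Audibert's star estimator \cite{A} and its midpoint variants \cite{Me,KRV}. The sharp constant needs another argument. We read the measurements one at a time, and after each we draw a candidate point from the current exponential weights. These are the weights of the progressive mixture rule \cite{Ca,YB}. The main new step is a supermartingale which converts the entropy of the candidate set, with constant one, into a bound on the distance from $x$ to a small polytope generated by the samples. The lower bound follows \cite{PW} in treating the measurements as a Gaussian channel. We sharpen that approach by list decoding and a change of measure in the style of \cite{VH}, and we account for the $d$ dimensions that the manifold itself occupies.

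Section~\ref{sec:setup} fixes notation and states the results. Section~\ref{sec:alg} treats the two-step decoder. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the sharp upper and lower bounds. Two geometric lemmas are proven in the appendices.

\section{Notation and Setup}\label{sec:setup}

Logarithms are natural, $\|\cdot\|$ is the Euclidean or operator norm, and $\cB_r(z)$ is a closed ball. The letter $K$ denotes a positive absolute constant which may change from one occurrence to the next; in hypotheses it is sufficiently large. A \emph{Gaussian} vector or matrix has independent $N(0,1)$ entries. The Gaussian width of $T\subset\R^D$ is $w(T)=\E\sup_{u\in T}\ip gu$, with $g$ Gaussian. We write $\varphi_s$ for the density of $N(0,s^2I)$ in any dimension.

All manifolds are smooth, compact, without boundary, and of dimension $d\ge1$. By \cite[Theorem 4.18]{F}, the reach of $\cM$ is the largest $\tau$ such that
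\begin{equation}\label{federer}
\dist(q-p,\Tan_p)\le \|q-p\|^2/(2\tau)\qquad\text{for all }p,q\in\cM,
\end{equation}
where $\Tan_p$ is the tangent space at $p$.

\begin{Def}
For $H\ge0$, let $\fM(d,H)$ be the class of $d$-dimensional submanifolds of Euclidean spaces whose volume and reach satisfy $V\le e^H\tau^d\vol(\Sp^d)$.
\end{Def}

Our upper bounds use only the following two properties of this class.

\begin{lem}\label{lem:geo}
Let $\cM\in\fM(d,H)$.
\begin{enumerate}
\item[(a)] For $z\in\R^D$ and $0<s\le r$, the set $\cM\cap\cB_r(z)$ is a union of at most $e^H(Kr/s)^d$ compact sets $Q$, called cells, each having diameter at most $s$ and $w(Q)\le Ks\sqrt d$.
\item[(b)] {\rm (See \cite{IST}.)} The set of unit secants $U=\{(p-q)/\|p-q\|: p\ne q\in\cM\}$ has $w(U)\le K\sqrt{H+d}$.
\end{enumerate}
\end{lem}
\begin{proof} See Appendix~\ref{app:geo}. \end{proof}

\subsection{The Goal: Instance Optimal Approximation}

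A \emph{decoder} is a measurable, possibly randomized, function of $M$ and $Mx$. It may depend on $\cM$. Minimizers and covers are always chosen measurably. As in \cite{IM}, the manifold need not be known when the measurements are taken.

\begin{Def}
Let $C>1$. The pair $(m,C)$ is \emph{admissible} for $\fM(d,H)$ if, for every $D$, there is a random $m\times D$ matrix $M$ with the following property. Every $\cM\in\fM(d,H)$ in $\R^D$ has a decoder such that, for each $x\in\R^D$, inequality \eqref{goal} holds with probability at least $2/3$. The least such $m$ is denoted by $m^*(d,H,C)$.
\end{Def}

\subsection{Main Results}

We begin with the recovery guarantee.

\begin{thm}\label{thm:upper}
For every $\eta>0$ there is a constant $K_\eta$ with the following property. Let $\cM\in\fM(d,H)$ lie in $\R^D$, let $m>d$ and $t\ge1$, and let $M$ be a Gaussian $m\times D$ matrix. Then there is a decoder $\cA$ such that, for each $x\in\R^D$, with probability at least $1-e^{-t}$,
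$$\|x-\cA(Mx)\|\le\exp\left(\frac{(1+\eta)H+K_\eta(d+t)}{m-d}\right)\|x-\xo\|.$$
\end{thm}

The proof is in Section~\ref{sec:upper}. The next theorem, proven in Section~\ref{sec:lower}, shows that no other matrix or decoder does substantially better. The manifolds used in its proof are connected.

\begin{thm}\label{thm:lower}
Let $(m,C)$ be admissible for $\fM(d,H)$.
\begin{enumerate}
\item[(a)] We have $m>d$ and $m\log C\ge d/K$.
\item[(b)] We have $(m-d)\log C\ge H-K\sqrt{dH}$. For $d<m\le e^{H/4}$, this remains true even if the distribution of $M$ is allowed to depend on $\cM$.
\item[(c)] If $H\ge Kd$, $m\ge3H$, and the decoders take values in $\cM$, then $C^2\ge1+\sqrt{H/m}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
For all $d\ge1$, $H\ge0$ and $C>1$,
$$\frac1K\Big(d+\frac{d+H}{\log C}\Big)\le m^*(d,H,C)\le K\Big(d+\frac{d+H}{\log C}\Big).$$
Moreover, for every $\eta>0$ there is a $K'_\eta$ such that, whenever $H\ge K'_\eta d$ and $C>1$,
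$$d+\frac{(1-\eta)H}{\log C}\le m^*(d,H,C)\le d+\Big\lceil\frac{(1+\eta)H}{\log C}\Big\rceil .$$
\end{cor}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper} with $t=2$. The lower bounds follow from Theorem~\ref{thm:lower}(b) when $H/d$ is large, and from Theorem~\ref{thm:lower}(a) otherwise.
\end{proof}

For $C$ near $1$, the optimal order is attained by a simple decoder which also has a uniform guarantee.

\begin{thm}\label{thm:fast}
Let $\cM\in\fM(d,H)$ lie in $\R^D$, let $\epsilon\in(0,1]$ and $t\ge1$, and let $M$ be a Gaussian $m\times D$ matrix. Let $\cA$ be Algorithm~\ref{alg:two}.
\begin{enumerate}
\item[(a)] If $m\ge K\epsilon^{-1}(H+d+t)$, then each $x\in\R^D$ satisfies $\|x-\cA(Mx)\|^2\le(1+\epsilon)\|x-\xo\|^2$ with probability at least $1-e^{-t}$.
\item[(b)] If $1\le k\le D$ and $m\ge K\epsilon^{-1}(H+d+t+k\log(2D/k))$, then with probability at least $1-e^{-t}$,
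$$\|x-\cA(Mx)\|^2\le(1+\epsilon)\|x-\xo\|^2+\frac\epsilon k\|x-\xo\|_1^2\qquad\text{for all }x\in\R^D.$$
\end{enumerate}
\end{thm}

The proof is in Section~\ref{sec:alg}. With $k=d$, part (b) removes the tube restriction and the additive error from \cite[Proposition 2]{IM}, and brings the leading constant arbitrarily close to $1$. We do not claim that the number of rows in (b) is optimal.

\subsection{The Measurement Matrix}

Let $G$ be a Gaussian $n\times D$ matrix, $T\subset\cB_r(0)$, and $t\ge1$. The matrix deviation inequality \cite[Theorem 9.1.1 and Exercise 9.1.8]{V} states that, with probability at least $1-e^{-t}$,
\begin{equation}\label{dev}
\sup_{u\in T}\big|\,\|Gu\|-\sqrt n\,\|u\|\,\big|\le K\big(w(T)+r\sqrt t\big).
\end{equation}

\begin{lem}\label{lem:ip}
Let $T\subset\cB_1(0)$ and $\alpha=(w(T)+\sqrt t)/\sqrt n$. With probability at least $1-e^{-t}$,
$$\big|n^{-1}\ip{Gu}{Gv}-\ip uv\big|\le K(\alpha+\alpha^2)\qquad\text{for all }u,v\in T.$$
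\end{lem}
\begin{proof}
Apply \eqref{dev} to $T+T$ and to $T-T$, with $t+1$ in place of $t$, and polarize.
\end{proof}

We often apply this to a union of two subsets of $\cB_1(0)$, using $w(T\cup T')\le w(T)+w(T')+2$.

\section{The Reconstruction Algorithm}\label{sec:alg}

In this section and the next we write $\nu=x-\xo$ and $\sigma=\|\nu\|$. Algorithm~\ref{alg:two} first finds the point of $M\cM$ nearest to $Mx$. It reflects that point through $Mx$, searches again, and averages the two answers.

\begin{algorithm}[ht]
\caption{Two nearest neighbor searches}\label{alg:two}
\begin{algorithmic}[1]
\STATE $c_1\leftarrow\argmin_{c\in\cM}\|Mx-Mc\|$
\STATE $c_2\leftarrow\argmin_{c\in\cM}\|(2Mx-Mc_1)-Mc\|$
\STATE Output $z=(3c_1+c_2)/4$
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:two}
Suppose that, for some $\kappa\ge0$ and all $u,v\in\cM-\cM$,
$$|\ip{Mu}{Mv}-\ip uv|\le\tfrac1{100}\|u\|\|v\|,\qquad |\ip{Mu}{M\nu}-\ip u\nu|\le \kappa\|u\|.$$
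Then the output of Algorithm~\ref{alg:two} satisfies
$\|x-z\|^2+\frac1{64}\|z-\xo\|^2\le\sigma^2+64\kappa^2$.
\end{lem}
\begin{proof}
Put $u_i=c_i-\xo$ and $b=\max_i\|u_i\|$, and let
$$\Delta(u)=\|u\|^2-2\ip u\nu=\|\nu-u\|^2-\sigma^2,\qquad \widehat\Delta(u)=\|Mu\|^2-2\ip{Mu}{M\nu}.$$
We use the identity
$\widehat\Delta(\frac{u+v}2)=\frac12\widehat\Delta(u)+\frac12\widehat\Delta(v)-\frac14\|M(u-v)\|^2$.
Comparing $c_1$ and $c_2$ with the competitor $\xo$ gives
$$\widehat\Delta(u_1)\le0,\qquad \widehat\Delta\Big(\frac{u_1+u_2}2\Big)\le\widehat\Delta\Big(\frac{u_1}2\Big)\le-\frac14\|Mu_1\|^2 .$$
The vector $u=z-\xo$ is the midpoint of $u_1$ and $(u_1+u_2)/2$. Hence, by the identity and Cauchy--Schwarz,
\begin{equation}\label{offset}
\widehat\Delta(u)\le-\frac18\|Mu_1\|^2-\frac1{16}\|M(u_1-u_2)\|^2\le-\frac1{24}\max_i\|Mu_i\|^2\le-\frac{0.99}{24}\,b^2 .
\end{equation}
Since $u$ is a convex combination of $u_1$ and $u_2$, the hypotheses give $\Delta(u)\le\widehat\Delta(u)+b^2/100+2\kappa b$. Therefore $\Delta(u)\le-b^2/32+2\kappa b\le-b^2/64+64\kappa^2$. Finally, $\|u\|\le b$.
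\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
The algorithm is unchanged if $M$ is replaced by $M/\sqrt m$. For (a), apply Lemma~\ref{lem:ip} to $U\cup\{\nu/\sigma\}$, omitting the extra point if $\sigma=0$. By Lemma~\ref{lem:geo}(b), the hypotheses of Lemma~\ref{lem:two} then hold with $\kappa=\sqrt\epsilon\,\sigma/8$.

For (b), use $U\cup T_k$, where $T_k=\{u:\|u\|\le1,\ \|u\|_1\le\sqrt k\}$. It is known that $w(T_k)\le K\sqrt{k\log(2D/k)}$ \cite{PV}. The hypotheses now hold for all $x$ at once, with $\kappa=\sqrt\epsilon\max\{\sigma,\|\nu\|_1/\sqrt k\}/8$.
\end{proof}

\subsection{Practical Implementation of Algorithm~\ref{alg:two}}

The proofs above apply to any nonempty compact subset of $\cM$ in place of $\cM$, since its unit secants lie in $U$. We may therefore search over a $\delta$-net $S\subset\cM$ without increasing $m$. By Appendix~\ref{app:geo}, there is such a net with $\log|S|\le H+Kd\log(2+\tau/\delta)$.

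Approximate searches suffice for part (a). If each search minimizes the squared distance to within a factor $1+\epsilon$, the bound \eqref{offset} increases by at most $2\epsilon\|M\nu\|^2$. For the normalized matrix, $\|M\nu\|^2\le2\|\nu\|^2$ on the event used above. The error is then at most $(1+K\epsilon)(\dist(x,\cM)+\delta)$. Using an independent copy of the data structure of \cite{IMo} for each search, decoding takes time polynomial in $m$, $\log|S|$ and $1/\epsilon$, plus $O(D)$ to form the output. As in \cite{IM}, preprocessing is not counted.

\section{Upper Bounds on the Number of Required Measurements}\label{sec:upper}

We first prove Theorem~\ref{thm:upper} with a large constant in place of $1+\eta$. The resulting estimate of $x$ is then refined by sampling.

\subsection{A Preliminary Estimate}

When there are few measurements, one nearest neighbor search is already sharp.

\begin{lem}\label{lem:few}
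In the setting of Theorem~\ref{thm:upper}, with probability at least $1-e^{-t}$, the point $c_1$ of Algorithm~\ref{alg:two} satisfies
$$\|c_1-\xo\|\le\sigma\exp\Big(\frac{H+t+Km}{m-d}\Big).$$
\end{lem}
\begin{proof}
Fix $s>0$ with $s\ge\sigma$, and fix $R\ge6$. We claim that
\begin{equation}\label{tail}
\Pr\big(\|c_1-\xo\|>Rs\big)\le e^HK^mR^{d-m}.
\end{equation}
If $\sigma>0$, the lemma follows by taking $s=\sigma$. If $\sigma=0$, letting $s\to0$ with $Rs$ fixed shows that $c_1=x$ almost surely.

For $j\ge0$, cover $\cM\cap\cB_{2^{j+1}Rs}(\xo)$ by at most $e^H(K2^jR)^d$ cells of diameter at most $s$. Let $Q$ be one of these cells which contains a point $q$ with $\|q-\xo\|>2^jRs$, and put $u=q-\xo$. By the choice of $c_1$ we have $\|M(c_1-\xo)\|\le2\|M\nu\|$. Thus $c_1\in Q$ implies
$$\|Mu\|\le Y(M):=2\|M\nu\|+\sup_{c\in Q}\|M(c-q)\| .$$
Let $v=u/\|u\|$ and write $M=gv^{\rm T}+M'$, where $g=Mv$ is independent of $M'$. Then $\|Mu\|=\|u\|\|g\|$ and $Y(M)\le Y(M')+3s\|g\|$. Since $\|u\|\ge6s$, the event $c_1\in Q$ implies $\|g\|\le2Y(M')/\|u\|$.

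Bounding the density of $g$ by its maximum gives $\Pr(\|g\|\le a)\le(Ka/\sqrt m)^m$. Jensen's inequality and integration of \eqref{dev} give $\E Y(M')^m\le\E Y(M)^m\le(Ks\sqrt m)^m$, because $w(Q)\le Ks\sqrt m$. Conditioning on $M'$, we obtain $\Pr(c_1\in Q)\le(K/(2^jR))^m$. Summing over these cells and over $j$ proves \eqref{tail}, since $\sum_j2^{-j(m-d)}\le2$.
\end{proof}

\begin{lem}\label{lem:pilot}
In the setting of Theorem~\ref{thm:upper}, there is a decoder whose output $z$ satisfies, with probability at least $1-e^{-t}$,
$$\|x-z\|^2+\frac1{64}\|z-\xo\|^2\le\sigma^2\exp\Big(\frac{K(H+d+t)}{m-d}\Big).$$
\end{lem}
\begin{proof}
If $m\ge K(H+d+t)$, use Algorithm~\ref{alg:two}. As in the proof of Theorem~\ref{thm:fast}(a), Lemma~\ref{lem:two} applies with $\kappa^2=K\sigma^2(H+d+t)/m$. Otherwise take $z=c_1$ and use Lemma~\ref{lem:few}. Constant factors can be absorbed into the exponential there because $m/(m-d)\ge1$.
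\end{proof}

\subsection{Sequential Sampling}

Let $z\in\R^D$, and let $F\subset\R^D$ and $\Sigma\subset(0,\infty)$ be nonempty finite sets. They are the candidate points and the candidate values of $\dist(x,F)$. Let $g_1,\dots,g_n$ be independent Gaussian vectors, and put
$$W_k(c,s)=\prod_{i\le k}\varphi_s(\ip{g_i}{x-c}),\qquad Z_k=\sum_{c\in F,\,s\in\Sigma}W_k(c,s).$$
For $k=1,\dots,n$, use fresh randomness to draw $c_k\in F$, choosing $c$ with probability $\sum_sW_k(c,s)/Z_k$. Given $1\le B\le n$, define the polytope
\begin{equation}\label{poly}
P=\Big\{z+\sum_{k=1}^n\lambda_k(c_k-z)\ :\ 0\le\lambda_k\le B/n\Big\}.
\end{equation}
This construction uses $x$ only through the measurements $\ip{g_i}x$. The important feature of the next lemma is that $\log|F|$ has coefficient one.

\begin{lem}\label{lem:sample}
Let $\sigma_F=\dist(x,F)>0$, $\beta\in(0,1]$, and $L,t\ge1$. Suppose that $F\subset\cB_\rho(z)$ with $\rho^2\le L\beta\sigma_F^2$, that $\|x-z\|^2\le(1+L\beta)\sigma_F^2$, and that $\Sigma$ meets $[\sigma_F,e^{\sqrt\beta}\sigma_F]$. Then, with probability at least $1-2e^{-t}$,
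$$n\log\frac{\dist(x,P)}{\sigma_F}\le\log(|F||\Sigma|)+\frac32n\beta+K_L\Big(\frac{n\beta}B+B+\sqrt{n\beta t}+t\Big),$$
where $K_L$ depends only on $L$.
\end{lem}
\begin{proof}
Rescale so that $\sigma_F=1$. Choose $c^\circ\in F$ such that $v^\circ=c^\circ-x$ is a unit vector, and choose $e^h\in\Sigma$ with $0\le h\le\sqrt\beta$.

For the analysis only, we run an iteration of Frank--Wolfe type \cite{FW} from $z_0=z$. Put $R_k=\|z_k-x\|$ and $v_k=(z_k-x)/R_k$, with $v_k=v^\circ$ if $R_k=0$. With $\lambda=B/n$ and $a_k=\ip{c_k-x}{v_{k-1}}$, let
$$z_k=\begin{cases}(1-\lambda)z_{k-1}+\lambda c_k&\text{if }a_k<R_{k-1},\\ z_{k-1}&\text{otherwise.}\end{cases}$$
By induction, $z_k\in P\cap\cB_\rho(z)$. The vector $v_k$ is measurable with respect to the $\sigma$-field $\mathcal F_k$ generated by $g_1,c_1,\dots,g_k,c_k$. Also define
$$b_k(c)=\big((1-\beta)\ip{c-x}{v_{k-1}}^2+\beta\|c-x\|^2\big)^{1/2},\qquad b_k=b_k(c_k).$$
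We will bound $\sum\log b_k$, and then compare $b_k$ with $R_{k-1}$.

\emph{Step 1: a supermartingale.} For a Gaussian vector $g$, a unit vector $v$, and any $u$ and $s>0$,
\begin{equation}\label{gauss}
\sqrt{2\pi}\;\E\Big[\varphi_s(\ip gu)\,e^{(1-\beta)\ip gv^2/2}\Big]=\big((1-\beta)\ip uv^2+\beta\|u\|^2+\beta s^2\big)^{-1/2}.
\end{equation}
Indeed, the exponential weight has total mass $\beta^{-1/2}$. After normalization it changes the variance of $\ip gv$ to $1/\beta$, so that $\ip gu$ is centered normal with variance $\omega=\|u\|^2+(1/\beta-1)\ip uv^2$. The mean of $\varphi_s$ under this law is $(2\pi(s^2+\omega))^{-1/2}$, which gives \eqref{gauss}.

Now let
$$X_k=\frac{Z_k}{Z_0}\prod_{i\le k}\sqrt{2\pi}\;b_i\,e^{(1-\beta)\ip{g_i}{v_{i-1}}^2/2}.$$
Averaging over $c_k$ cancels the factor $Z_k$. Averaging next over $g_k$, using \eqref{gauss}, gives
$$\E\Big[\frac{X_k}{X_{k-1}}\,\Big|\,\mathcal F_{k-1}\Big]=\sum_{c,s}\frac{W_{k-1}(c,s)}{Z_{k-1}}\cdot\frac{b_k(c)}{\sqrt{b_k(c)^2+\beta s^2}}\le1 .$$
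Hence $X_n\le e^t$ with probability at least $1-e^{-t}$. Since $Z_n\ge W_n(c^\circ,e^h)$, on this event
$$\sum_k\log b_k\le\log Z_0+t+nh+\frac12\sum_k\xi_k,\qquad \xi_k=e^{-2h}\ip{g_k}{v^\circ}^2-(1-\beta)\ip{g_k}{v_{k-1}}^2 .$$

\emph{Step 2: the fluctuations.} We have $\E[\xi_k\mid\mathcal F_{k-1}]=e^{-2h}-1+\beta\le3\beta-2h$. Also $\xi_k=\ip{g_k}{u_+}\ip{g_k}{u_-}$, where $u_\pm=e^{-h}v^\circ\pm\sqrt{1-\beta}\,v_{k-1}$. Since $\|v_{k-1}-v^\circ\|\le2\|z_{k-1}-c^\circ\|\le4\rho$, we have
$$\|u_+\|\le2,\qquad\|u_-\|\le h+\beta+4\rho\le K_L\sqrt\beta .$$
Thus, conditionally on $\mathcal F_{k-1}$, the variable $\xi_k$ has subexponential norm at most $K_L\sqrt\beta$. Bernstein's inequality for martingales gives $\sum\xi_k\le n(3\beta-2h)+K_L(\sqrt{n\beta t}+t)$ with probability at least $1-e^{-t}$. On both events,
\begin{equation}\label{sumb}
\sum_k\log b_k\le\log(|F||\Sigma|)+\frac32n\beta+K_L\big(\sqrt{n\beta t}+t\big).
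\end{equation}

\emph{Step 3: the comparison.} We may assume $\dist(x,P)\ge1$, so that every $R_k\ge1$. Since $\ip{z_{k-1}-x}{c_k-z_{k-1}}=R_{k-1}(a_k-R_{k-1})$,
$$R_k^2\le R_{k-1}^2-2\lambda(R_{k-1}-a_k)_++4\lambda^2\rho^2 .$$
Summing over $k$ and using $R_0^2-R_n^2\le L\beta$ gives
\begin{equation}\label{regret}
\sum_k(R_{k-1}-a_k)_+\le\frac{Ln\beta}{2B}+2LB .
\end{equation}
Because $\|c_k-x\|\ge\max\{|a_k|,1\}$, we have $b_k\ge\max\{|a_k|,\sqrt\beta\}$. Therefore $1\le R_{k-1}\le a_k+2\rho\le(1+2\sqrt L)b_k$, and
$$\log\frac{R_{k-1}}{b_k}\le\frac{R_{k-1}-b_k}{b_k}\le(1+2\sqrt L)(R_{k-1}-a_k)_+ .$$
Since $\dist(x,P)\le R_{k-1}$ for every $k$, the lemma follows from \eqref{sumb} and \eqref{regret}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

We may assume $\eta\le1/100$. It suffices to prove the theorem with $1+K\eta$ in place of $1+\eta$ and with failure probability $6e^{-t}$, since $\eta$ and $t$ can be adjusted afterward. We will choose a large constant $B=B(\eta)$, and then a larger constant $K_1=K_1(\eta)$. The letter $L$ denotes constants which depend on $\eta$ but not on $B$ or $K_1$.

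If $H\le K_1(d+t)$, the result follows from Lemma~\ref{lem:pilot}. If $m\le\eta H$, it follows from Lemma~\ref{lem:few}. So assume that $H>K_1(d+t)$ and $m>\eta H$, and put
$$\beta=\eta H/m\in(0,1),\qquad n'=\lceil\eta m\rceil,\qquad n=m-3n'.$$
Split $M$ into blocks $G_1,G_2,G_3,G_4$ with $n',n',n,n'$ rows. Since $\eta m>\eta^2K_1(d+t)$, for large $K_1$ we have
\begin{equation}\label{sizes}
n'\ge2d,\qquad n\ge(1-6\eta)m\ge B,\qquad \frac{H+d+t}{n'}\le\frac{2\beta}{\eta^2},\qquad \frac t{n'}\le\frac{\beta}{\eta^2K_1}.
\end{equation}
By Lemma~\ref{lem:pilot} and \eqref{sizes}, there is an $L_0=L_0(\eta)$ such that the estimate $z$ obtained from $G_1x$ satisfies
\begin{equation}\label{pilot}
\|x-z\|^2+\tfrac1{64}\|z-\xo\|^2\le(1+L_0\beta/64)\sigma^2
\end{equation}
with probability at least $1-e^{-t}$. The decoder is Algorithm~\ref{alg:sharp}.

\begin{algorithm}[ht]
\caption{Sampling followed by least squares}\label{alg:sharp}
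\begin{algorithmic}[1]
\STATE Compute $z$ from $G_1x$ as in Lemma~\ref{lem:pilot}.
\STATE Set $\widehat R=\|G_2(x-z)\|/\sqrt{n'}$ and $\rho=2\sqrt{L_0\beta}\,\widehat R$. If $\rho=0$ or $\cM\cap\cB_\rho(z)=\emptyset$, output $z$ and stop.
\STATE Write $\cM\cap\cB_\rho(z)$ as a union of at most $e^H(KB)^d$ cells of diameter at most $\rho/B$. Form $F$ by choosing a minimizer of $\|G_1(x-c)\|$ in each cell.
\STATE Set $\Sigma=\{\widehat Re^{j\sqrt\beta}: j\in\mathbb Z,\ |j|\le B\}$. Form the polytope $P$ of \eqref{poly} using the rows of $G_3$.
\STATE Output $\hat x=\argmin_{c\in P}\|G_4(x-c)\|$.
\end{algorithmic}
\end{algorithm}

Assume \eqref{pilot}. If $z=x$, the output is $x$, so suppose that $z\ne x$. Then $\sigma>0$. By \eqref{dev} and \eqref{sizes}, with probability at least $1-e^{-t}$,
\begin{equation}\label{scale}
\big|\log(\widehat R/\|x-z\|)\big|\le\sqrt\beta/2 .
\end{equation}
In particular $\rho\le L\sqrt\beta\,\sigma$. If $\|x-z\|\ge\sigma$, then \eqref{pilot} and \eqref{scale} give $\|z-\xo\|\le\sqrt{L_0\beta}\,\sigma\le\rho$. The algorithm can therefore stop in line 2 only when $\|x-z\|<\sigma$, in which case we are done. Otherwise we claim that, outside an event of probability $3e^{-t}$,
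\begin{equation}\label{distP}
\dist(x,P)\le\sigma\exp\big((1+4\eta)H/n\big).
\end{equation}

Since $z\in P$, it suffices to prove \eqref{distP} when $\|x-z\|\ge\sigma$. In that case $\xo$ lies in a cell. Let $\xo+u$ be the point chosen in this cell, so that $\|u\|\le\rho/B$ and $\|G_1u\|^2-2\ip{G_1u}{G_1\nu}\le0$. Lemma~\ref{lem:ip}, applied to $G_1$ and the fixed set $U\cup\{\nu/\sigma\}$, gives with probability at least $1-e^{-t}$ that
$$\|u\|^2-2\ip u\nu\le L\sqrt\beta\,(\|u\|^2+2\sigma\|u\|)\le L\beta\sigma^2/B .$$
Thus $\sigma\le\sigma_F\le\sigma e^{L\beta/B}$. Together with \eqref{pilot} and \eqref{scale}, this gives $|\log(\widehat R/\sigma_F)|\le L\sqrt\beta$. Hence $\Sigma$ meets $[\sigma_F,e^{\sqrt\beta}\sigma_F]$ when $B$ is large. We can now apply Lemma~\ref{lem:sample} conditionally on $G_1$ and $G_2$. Since $n\beta\le\eta H$, it gives
$$n\log\frac{\dist(x,P)}\sigma\le H+d\log(KB)+\log(2B+1)+\frac32\eta H+L\Big(\frac HB+B+\sqrt{Ht}+t\Big).$$
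Choose $B$ so that $L/B\le\eta$, and then choose $K_1$ large. This proves \eqref{distP}.

It remains to analyze line 5. The set $P-z$ lies in $\cB_{B\rho}(0)$, and
$$w(P-z)\le\frac Bn\sum_k\E|\ip g{c_k-z}|\le B\rho .$$
Condition on $z$ and $P$, and apply Lemma~\ref{lem:ip} to $G_4$ and the set $(P-z)/(B\rho)\cup\{(x-z)/\|x-z\|\}$. With probability at least $1-e^{-t}$, the two functions
$$\|x-c\|^2-\|x-z\|^2\qquad\text{and}\qquad\big(\|G_4(x-c)\|^2-\|G_4(x-z)\|^2\big)/n'$$
of $c\in P$ differ by at most
$$K\sqrt{t/n'}\,\big(B^2\rho^2+2B\rho\|x-z\|\big)\le LB^2\beta\sigma^2/\sqrt{K_1}\le\beta\sigma^2,$$
provided that $K_1$ is large. Hence $\|x-\hat x\|^2\le\dist(x,P)^2+2\beta\sigma^2$. By \eqref{distP} and \eqref{sizes},
$$\log\frac{\|x-\hat x\|}\sigma\le\frac{(1+4\eta)H}n+\beta\le\frac{(1+K\eta)H}m .$$
The failure probabilities sum to at most $6e^{-t}$. \qed

\section{Lower Bounds on the Number of Required Measurements}\label{sec:lower}

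We always take $D\ge m$. We may assume that $M$ has orthonormal rows, since $Mx$ can be computed from the projection of $x$ onto any $m$-dimensional space containing the rows. Fix such an $M$ for now.

Let $p$ be a random unit vector in some $\R^k$, let $\Gamma$ be a $D\times k$ matrix with independent $N(0,1/D)$ entries, and let $\chi\sim N(0,I_D/D)$, all independent. In this section $\sigma>0$ is a free parameter, and the signal is
$$x=\Gamma p+\sigma\chi .$$
The manifold will depend on $\Gamma$, so the decoder is allowed to know $\Gamma$. It observes
$$y=\sqrt D\,Mx=Ap+\sigma\xi,$$
where $A=\sqrt D\,M\Gamma$ and $\xi=\sqrt D\,M\chi$ are Gaussian. Put
$$f_p(y)=\varphi_\sigma(y-Ap),\qquad q=\varphi_{\sqrt{1+\sigma^2}},\qquad\Lambda=\tfrac12\log(1+\sigma^{-2}).$$

\begin{lem}\label{lem:channel}
\begin{enumerate}
\item[(a)] With probability at least $0.99$, we have $\log(f_p(y)/q(y))\le m\Lambda+15\sqrt{m\Lambda}$.
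\item[(b)] Fix $\Gamma$ and a decoder with output $\hat x$, and let $\zeta=K\sqrt{m/D}$. Outside an event of probability $0.01$, the inequality $\|x-\hat x\|\le C\sigma\|\chi\|$ implies
$$\|\hat x-\Gamma p\|\le(1+\zeta)\,\sigma\sqrt{C^2-1}+2\zeta\sigma .$$
\end{enumerate}
\end{lem}
\begin{proof}
(a) The vectors $Ap$ and $\xi$ are independent and Gaussian, and
$$\log\frac{f_p(y)}{q(y)}=m\Lambda+\frac{\|Ap\|^2-\|\xi\|^2+2\sigma\ip{Ap}\xi}{2(1+\sigma^2)} .$$
The last term has mean zero and variance $m/(1+\sigma^2)\le2m\Lambda$. Apply Chebyshev's inequality.

(b) The vector $u=\hat x-\Gamma p$ is independent of the component of $\chi$ in $\ker M$. The other component has expected squared norm $m/D$. So, with probability at least $0.99$, we have $|\ip u\chi|\le\zeta\|u\|$ and $\|\chi\|\le1+\zeta$. Expanding $\|u-\sigma\chi\|^2\le C^2\sigma^2\|\chi\|^2$ then gives $\|u\|^2-2\zeta\sigma\|u\|\le(1+\zeta)^2\sigma^2(C^2-1)$, and the claim follows.
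\end{proof}

We also use the standard fact that a ball of radius $r$ centered on $\Sp^j$ contains at most a fraction $r^j$ of that sphere.

\subsection{Proof of Theorem~\ref{thm:lower}(a)}

A unit $d$-sphere belongs to $\fM(d,H)$. If $m\le d$, its linear span contains a unit vector $v\in\ker M$. Reflection in $v^\perp$ preserves both the sphere and the measurements. A uniform point of the sphere is therefore recovered exactly with probability at most $1/2$. Since \eqref{goal} demands exact recovery of such a point, $m>d$.

Next let $p$ be uniform on $\Sp^d$, and let $\cM$ be the unit sphere in the range of $\Gamma$. Choose $\sigma$ with $\sigma^2(C^4-1)=1/144$, and let $D\to\infty$. With probability tending to one, $\dist(x,\cM)\le C\sigma\|\chi\|$ and all singular values of $\Gamma$ exceed $6/7$. Apply Lemma~\ref{lem:channel}(b) with $C^2$ in place of $C$. Outside the exceptional events, \eqref{goal} implies $\|\hat x-\Gamma p\|\le1/7$. This confines $p$ to a set $S(y)\subset\Sp^d$ of diameter at most $1/3$, and hence of normalized measure at most $3^{-d}$.

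For fixed $\Gamma$, fixed randomness of the decoder, and any $T>0$,
$$\Pr\big(p\in S(y),\ f_p(y)\le Tq(y)\big)\le T\int3^{-d}q(y)\,dy=3^{-d}T .$$
Take $\log T=m\Lambda+15\sqrt{m\Lambda}$ and average over $\Gamma$ and $M$. Lemma~\ref{lem:channel}(a) gives $2/3\le0.03+3^{-d}T$. Thus $\log T\ge d/2$, and so $m\Lambda\ge d/K$. Finally, $\Lambda=\frac12\log(1+144(C^4-1))\le288\log C$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(b) and (c)}

We may assume that $m>d$ and that $H/d$ exceeds a large absolute constant, since (b) is trivial otherwise. The hard manifolds are random images of the following one.

\begin{lem}\label{lem:hard}
For $N\ge20$ there is a connected $d$-dimensional submanifold $\cM_0$ of the unit sphere of $(\R^d)^N$, partitioned into pieces $\mathcal P_i$, $i\in\mathbb Z/N\mathbb Z$, of equal volume, with the following properties.
\begin{enumerate}
\item[(a)] Points of $\mathcal P_i$, and tangent vectors at them, are supported on blocks $i-1,\dots,i+2$.
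\item[(b)] We have $\dist(p'-p,\Tan_p)\le K\|p'-p\|^2$ for $p,p'\in\cM_0$, and $\vol(\cM_0)\le NK^d\vol(\Sp^d)$.
\item[(c)] Independent uniform points $p,p'$ of one piece satisfy $\Pr(\|p-p'\|\le r)\le(Kr)^d$ for all $r>0$.
\end{enumerate}
\end{lem}
\begin{proof} See Appendix~\ref{app:hard}. \end{proof}

Let $N=\lfloor e^{H-K_2d}\rfloor$, with $K_2$ a large absolute constant, and let $D\ge Km^2H^3$. Call $\Gamma$ \emph{good} if
$$\big|\,\|\Gamma u\|^2-\|u\|^2\big|\le\|u\|^2/(8H)$$
for every $u$ supported on at most eight blocks. The unit vectors of this kind have Gaussian width at most $K\sqrt{d+\log N}$. By \eqref{dev}, $\Gamma$ is therefore good with probability at least $0.99$.

By Lemma~\ref{lem:hard}(a), a good $\Gamma$ embeds $\cM_0$, and both bounds of Lemma~\ref{lem:hard}(b) pass to $\Gamma\cM_0$ with a larger $K$. By \eqref{federer}, the image has reach at least $1/K$. Hence $\Gamma\cM_0\in\fM(d,H)$ when $K_2$ is large.

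Let $p$ be uniform on $\cM_0$, and let $I$ be the index of its piece. Let $F_i$ be the density of $y$ given $\Gamma$ and $I=i$. The largest probability with which one can produce from $y$ a list of at most $56H$ indices containing $I$ is
$$\Psi(M,\Gamma)=\frac1N\int\max_{|\mathcal L|\le56H}\sum_{i\in\mathcal L}F_i(y)\,dy .$$
Choose $\sigma$ so that $(m-d)\Lambda=H-K_3\sqrt{dH}$, with $K_3$ a large absolute constant. We may assume that this number is at least $H/2$. In particular, $\sigma^{-2}\ge2\Lambda\ge H/m$.

\emph{Step 1: list decoding fails.} We claim that, for every $M$,
\begin{equation}\label{list}
\E_\Gamma\Psi(M,\Gamma)\le0.03 .
\end{equation}
We first show that, with probability at least $0.98$,
\begin{equation}\label{lr}
\log(F_I(y)/q(y))\le\log T:=(m-d)\Lambda+K\sqrt{dH},
\end{equation}
where $K$ does not depend on $K_3$.

Suppose that $m>\sqrt{dH}$. Then $m\ge2d$, so $m\Lambda\le2H$ and $d\Lambda\le2\sqrt{dH}$. Since $\E[F_I(y)/f_p(y)]=1$, we have $F_I(y)\le100f_p(y)$ with probability at least $0.99$. Lemma~\ref{lem:channel}(a) now gives \eqref{lr}.

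Suppose instead that $m\le\sqrt{dH}$, so that $\sigma\le1$. Let $p'$ be a conditionally independent copy of $p$ given $I$. By Lemma~\ref{lem:hard}(c),
$$(2\pi)^{m/2}\,\E F_I(y)=\E\big(2\sigma^2+\|p-p'\|^2\big)^{-m/2}\le\int_\sigma^\infty mr^{-m-1}(Kr)^d\,dr\le K^m\sigma^{d-m}.$$
By Markov's inequality applied to $\|y\|^2$, we have $(2\pi)^{m/2}q(y)\ge K^{-m}$ with probability at least $0.99$. Since $1/\sigma\le e^\Lambda$, a second use of Markov's inequality gives $F_I(y)/q(y)\le K^me^{(m-d)\Lambda}$ with probability at least $0.98$. This again proves \eqref{lr}.

Splitting according to whether $F_i\le Tq$, we obtain $\E_\Gamma\Psi\le0.02+56HT/N$. For large $K_3$ this gives \eqref{list}.

\emph{Step 2: recovery yields a list.} Suppose that $\log C\le(1-1/H)\Lambda$. By convexity of the exponential, $\sigma^2(C^2-1)\le1-1/H$. Let $\Gamma$ be good and let $\cM=\Gamma\cM_0$. Then $\dist(x,\cM)\le\sigma\|\chi\|$. Our choice of $D$ ensures that $\zeta(1+2\sigma)\le1/(4H)$. By Lemma~\ref{lem:channel}(b), outside an event of probability $0.01$, inequality \eqref{goal} implies $\|\hat x-\Gamma p\|\le1-1/(4H)$.

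Let $\mathcal L$ be the set of $i$ for which $\Gamma\mathcal P_i$ has a point within $1-1/(4H)$ of $\hat x$. Suppose that $|\mathcal L|>56H$. We can greedily select $\ell>8H$ indices of $\mathcal L$ at pairwise cyclic distance at least $4$. The corresponding points $p_1,\dots,p_\ell$ of $\cM_0$ are orthonormal, so
$$\frac1\ell\sum_j\|\hat x-\Gamma p_j\|^2\ge\frac1{2\ell^2}\sum_{i,j}\|\Gamma(p_i-p_j)\|^2\ge\Big(1-\frac1\ell\Big)\Big(1-\frac1{8H}\Big)>1-\frac1{4H}.$$
This is a contradiction, so $|\mathcal L|\le56H$. Consequently, for good $\Gamma$, every $M$ and every decoder,
\begin{equation}\label{success}
\Pr\big(\text{\eqref{goal} holds}\big)\le\Psi(M,\Gamma)+0.01 .
\end{equation}
Averaging over $M$ and over good $\Gamma$, and using \eqref{list}, contradicts admissibility. Therefore $\log C>(1-1/H)\Lambda$, which gives the inequality in (b).

\emph{Step 3: matrices adapted to the manifold.} Let $m\le e^{H/4}$ and $D=\lceil Km^2H^3\rceil$. Changing one of the $N$ column blocks of $\Gamma$ affects at most four densities $F_i$, and so changes $\Psi$ by at most $4/N$. By \eqref{list} and McDiarmid's bounded differences inequality, $\Pr(\Psi(M,\Gamma)>0.1)\le e^{-N/K}$ for each $M$.

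The total variation distance between $N(\mu,\sigma^2I)$ and $N(\mu',\sigma^2I)$ is at most $\|\mu-\mu'\|/(2\sigma)$. For good $\Gamma$ it follows that
$$|\Psi(M,\Gamma)-\Psi(M',\Gamma)|\le\sqrt D\,\|M-M'\|/\sigma .$$
The matrices with orthonormal rows have a $\sigma/(10\sqrt D)$-net of size at most $(1+20\sqrt D/\sigma)^{mD}$. Since $1/\sigma\le e^H$, the logarithm of this size is at most $KH^4e^{3H/4}$, whereas $N\ge e^{0.9H}$. A union bound gives a single good $\Gamma$ with $\Psi(M,\Gamma)\le0.2$ for all $M$. By \eqref{success}, if $\log C\le(1-1/H)\Lambda$, then no distribution of $M$ succeeds on $\Gamma\cM_0$. This completes (b).

\emph{Step 4: decoders with values in the manifold.} Keep the same signal $x$, but use the dilated manifold $\sigma\Gamma\cM_0$, which also lies in $\fM(d,H)$ for good $\Gamma$. Let $D\to\infty$ with all other parameters fixed. With probability tending to one,
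$$\|x-\sigma\Gamma p'\|^2=1+2\sigma^2-2\sigma\ip p{p'}+o(1)\qquad\text{uniformly in }p'\in\cM_0 .$$
If $C^2<(1+2\sigma^2)/(1+2\sigma^2-2\sigma)$, then an output $\sigma\Gamma p'$ satisfying \eqref{goal} must have $\ip p{p'}>0$. This leaves at most seven possibilities for $I$, contradicting \eqref{list}. When $m\ge3H$ we have $\Lambda\le1/2$, and so $\sigma\ge1/2$. Hence
$$C^2\ge1+\frac{2\sigma}{1+2\sigma^2-2\sigma}\ge1+\frac1\sigma\ge1+\sqrt{H/m},$$
which proves (c). \qed

\section{Conclusion}

Corollary~\ref{cor} gives the worst-case number of measurements for nonuniform recovery near a manifold. It is accurate up to a constant factor for all parameters, and to first order when $H/d$ is large. In the latter regime, $d$ measurements pay for the dimension of the manifold, and each further measurement pays for a factor $C$ in its volume.

Some questions remain. We have not determined the second-order term: the lower bound loses $O(\sqrt{dH})$, while our $K_\eta$ is exponential in a power of $1/\eta$. Algorithm~\ref{alg:sharp} may handle exponentially many candidates in $H$, and we do not know whether the sharp constant can be attained with the query time of Algorithm~\ref{alg:two}. Finally, we have no matching lower bound for the uniform guarantee of Theorem~\ref{thm:fast}(b).

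\appendix

\section{Proof of Lemma~\ref{lem:geo}}\label{app:geo}

Let $\omega_d$ be the volume of the unit ball in $\R^d$, and note that $\vol(\Sp^d)\le4^d\omega_d$. We use two known facts. First, $\vol(\cM\cap\cB_r(p))\ge(1-r^2/(4\tau^2))^{d/2}\omega_dr^d$ for $p\in\cM$ and $r\le\tau/4$ \cite{NSW,EW}. Second, the largest principal angle $\theta$ between $\Tan_p$ and $\Tan_q$ satisfies $\sin(\theta/2)\le\|p-q\|/(2\tau)$ \cite{BLW}.

By the first fact, a maximal $\tau/4$-separated subset of $\cM$ has at most $e^HK^d$ points. The patches $\cM\cap\cB_{\tau/4}(p)$ around these points cover $\cM$. Let $q,q'$ lie in the patch around $p$, and put $u=q'-q$. By \eqref{federer}, $\dist(u,\Tan_q)\le\|u\|/4$. The second fact then gives $\dist(u,\Tan_p)\le\|u\|/2$. So orthogonal projection onto $\Tan_p$ shrinks distances in the patch by at most a factor $2$.

Pulling back covers of $\Tan_p$, we see that for $b\le a$, every compact subset of a patch with diameter at most $a$ is a union of at most $(Ka/b)^d$ compact sets of diameter at most $b$. Applying this to the intersection of each patch with $\cB_r(z)$ gives the cells. Applying it inside a cell $Q$, Dudley's inequality gives
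$$w(Q)\le K\int_0^s\sqrt{d\log(Ks/b)}\,db\le Ks\sqrt d .$$
This proves (a).

For (b), it is shown in \cite{IST} that $w(U)\le8\sqrt2\,\big(\log(\alpha^2+3^d\alpha)+4d\big)^{1/2}$ with $\alpha\le V(41/\tau)^d/\omega_d$. In our notation $\alpha\le e^HK^d$. \qed

\section{Proof of Lemma~\ref{lem:hard}}\label{app:hard}

Let $\phi(s)=\exp(-1/(4-s^2))$ for $|s|<2$, and $\phi(s)=0$ otherwise. For $s\in\R/N\mathbb Z$, let $\gamma(s)\in\R^N$ be the unit vector in the direction of $(\phi(s-i))_i$, with differences taken cyclically. Coordinates $i$ and $i+1$ are both positive exactly when $s\in(i-1,i+2)$. There the logarithm of the ratio $\gamma_{i+1}/\gamma_i$ has positive derivative, since $(\log\phi)''<0$. So $\gamma$ is an embedding.

Shifting $s$ by one permutes the coordinates, and $\gamma(s)\perp\gamma(s')$ when the cyclic distance $|s-s'|$ is at least $4$. By compactness, with constants independent of $N$,
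\begin{equation}\label{curve}
\|\dot\gamma\|,\ \|\ddot\gamma\|\le K,\qquad\|\gamma(s)-\gamma(s')\|\ge\min\{|s-s'|,1\}/K .
\end{equation}

Let $\Theta=\Sp^{d-1}$ if $d\ge2$, and $\Theta=\{1\}$ if $d=1$. Define
$$\cM_0=\{\gamma(s)\otimes\theta: s\in\R/N\mathbb Z,\ \theta\in\Theta\},$$
and let $\mathcal P_i$ be the part with $s\in[i,i+1)$. For $p=\gamma(s)\otimes\theta$ and $p'=\gamma(s')\otimes\theta'$, put $u=\gamma(s')-\gamma(s)$ and $v=\theta'-\theta$. We have $\|p-p'\|^2=2-2\ip{\gamma(s)}{\gamma(s')}\ip\theta{\theta'}$, and the first inner product lies in $[0,1]$. Hence
\begin{equation}\label{prod}
\|p-p'\|\ge\max\{\|u\|,\|v\|/\sqrt2\}.
\end{equation}
The tangent space at $p$ is the orthogonal sum of $\R\,\dot\gamma(s)\otimes\theta$ and $\gamma(s)\otimes\theta^\perp$. Thus $\cM_0$ is an embedded connected manifold, isometric to the Riemannian product of the curve and $\Theta$. This gives (a), and also $\vol(\cM_0)\le KN\vol(\Theta)\le NK^d\vol(\Sp^d)$.

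Next write
$$p'-p=u\otimes\theta+\gamma(s)\otimes v+u\otimes v .$$
By \eqref{curve} and Taylor's theorem, $\dist(u,\R\dot\gamma(s))\le K\|u\|^2$. Also $\dist(v,\theta^\perp)=\|v\|^2/2$ and $\|u\otimes v\|=\|u\|\|v\|$. Together with \eqref{prod}, these bounds prove (b).

Finally, for a uniform point of $\mathcal P_i$, the parameters $s$ and $\theta$ are independent, $\theta$ is uniform, and $s$ has density at most $K$. By \eqref{curve} and \eqref{prod}, $\|p-p'\|\le r$ within one piece forces $|s-s'|\le Kr$ and $\|\theta-\theta'\|\le\sqrt2\,r$. This has probability at most $(Kr)^d$, which proves (c). \qed

\end{document}
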